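# Landau levels of unlimited degeneracy for dark state polaritons at fixed optical depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In existing proposals for a synthetic magnetic field acting on stationary light, the loss of a Landau orbital grows with its distance from the centre of the sample. The optical depth $\xi$ then limits the number of usable orbitals. We remove this limit by scanning a sheet of control light across a medium at rest, in step with a uniform force. The bulk Landau levels are exactly degenerate, in frequency and in loss, for the optical Bloch equations with diffraction and open boundaries. For a weak drive we prove that each bulk orbital of the lowest level loses population at a rate of at most $34.3\,\omega_B/\xi$, where $\omega_B$ is the cyclotron frequency. No choice of control fields can improve the $1/\xi$ law in free space.

---

Synthetic magnetic fields have brought Landau-level physics to neutral atoms and to photons [1,2]. Photonic Landau levels and two-photon Laughlin states have been realized in twisted resonators [3,4], and flat Chern bands have been proposed for the motion of dark-state atoms [5,6]. Electromagnetically induced transparency (EIT) offers a route for light that needs no resonator. Its dark state polaritons (DSPs) [7] become massive particles under counter-propagating control beams [8,9]. Otterbach *et al.* gave them a magnetic field by rotating the medium [10]. Kuan *et al.* did so in a medium at rest, using an intensity imbalance between the control beams [11]. The latter approach has since been developed to produce chiral edge states [12], mode control [13] and traps [14].

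In both constructions a distant orbital has a large wavenumber while it is illuminated. It is poorly phase matched to the probe light and is absorbed. We show below that at most five of the 19 lowest-level orbitals in the sample simulated in Ref. [11] survive for a time $1/\omega_B$.

In this article we illuminate each orbital only while it is phase matched. Observed once per scan period, the DSP wavefunction $\psi$ follows

$$
i\hbar\,\partial_t\psi=\frac{(\frac{\hbar}{i}\nabla_\perp+\vec A)^2}{2m}\,\psi,\qquad \vec A=-\frac{\hbar}{l_B^2}(0,x,0),\qquad m=\frac{\hbar}{\omega_Bl_B^2},
\tag{1}
$$

with an error that is bounded independently of the size of the system. The idea of synchronizing a potential with a modulated kinetic term comes from optical lattices [15,16], and a field gradient is combined with a periodic drive in Ref. [17]. Steering a spin wave in and out of phase matching is the principle of gradient echo memories [18]. Our contributions are the scanning geometry, its exact symmetry, and the loss bounds.

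## Results

**Scanned light sheet.** Consider three-level $\Lambda$ atoms at rest in a wide slab $|z|\le L/2$ of optical depth $\xi$. Control fields $\Omega_c^\pm$ and weak probe fields $\Omega_p^\pm$, of wavenumber $k=2\pi/\lambda$, travel along $\pm z$. We use the optical Bloch equations (OBE) of Ref. [11] for two directions, neglecting the vacuum transit time:

$$
\begin{aligned}
i\partial_t\rho_{21}&=F(t)y\,\rho_{21}-\tfrac12\textstyle\sum_\pm\Omega_c^{\pm*}\rho_{31}^\pm,\\
i\partial_t\rho_{31}^\pm&=\left[F(t)y+\Delta-\tfrac i2\Gamma\right]\rho_{31}^\pm-\tfrac12\Omega_p^\pm-\tfrac12\Omega_c^\pm\rho_{21},\\
\left(\mp i\partial_z-\tfrac1{2k}\nabla_\perp^2\right)\Omega_p^\pm&=\eta\rho_{31}^\pm,\qquad \Omega_p^\pm(z=\mp L/2)=0 .
\end{aligned}
\tag{2}
$$

Here $\Gamma$ is the excited-state decay rate, $\Delta$ the one-photon detuning, and $\eta=\Gamma\xi/2L$. The term $Fy$ is a Zeeman or Stark shift of level $|1\rangle$ relative to the other two levels.

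The control beams form a Gaussian sheet centred at $x_c(t)$:

$$
\Omega_c^\pm=\Omega_0\,g_\pm\!\left(\frac{x-x_c}{l_B},\zeta\right),\qquad
g_\pm(u,\zeta)=\frac{e^{-u^2/[2(1\pm i\zeta)]}}{\pi^{1/4}\sqrt{1\pm i\zeta}},\qquad
l_B=\sqrt{\frac{L}{2k}},
\tag{3}
$$

where $\zeta=2z/L$. These beams solve the paraxial equation exactly. The sheet runs from $-L_x/2$ to $L_x/2$ and back at speed $V$, with period $T=2L_x/V$. The gradient follows it as $F=\dot x_c/l_B^2$. We define

$$
\theta=\frac{4\Omega_0^2l_B}{\xi\Gamma V},\qquad \alpha=\frac{2V}{\Gamma l_B},\qquad \omega_B=\frac{2\theta}{T}.
\tag{4}
$$

Thus $\theta$ is the cyclotron angle per sweep, and $\alpha$ compares the optical coherence time with the passage time of the sheet.

The wavefunction in Eq. (1) is $\psi=e^{ix_cy/l_B^2}\rho_{21}$. A component $\psi\propto e^{ix_0y/l_B^2}$ has guiding centre $x_0$, and its physical wavenumber along $y$ is $(x_0-x_c)/l_B^2$. This vanishes just as the sheet crosses $x_0$. While the wavenumber is large, the excitation is stored in the dark. For $x_0$ inside the scanned region, we write $d\,l_B$ for its distance to the nearer turning point.

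**Landau levels.** Assume $\rho_{31}^\pm=0$ initially. Statements (i)–(iv) below are proved in the supplemental information.

**(i) Exact degeneracy.** *Fix any $\theta,\alpha,\xi,\Delta$. The map $\psi(0)\mapsto\psi(MT)$ conserves $x_0$. Written in the coordinate $x-x_0$, it converges strongly as $d\to\infty$ to $\mathcal U^M$, where $\mathcal U$ does not depend on $x_0$. This remains true if a $z$-dependent phase is imprinted at a turning point.*

The bulk propagator therefore commutes with all magnetic translations, dissipation included. No adiabatic or gradient expansion is involved.

To obtain Eq. (1), take $\Delta=0$. At $x_c=L_x/2$, apply a short pulse of two-photon detuning that multiplies $\rho_{21}$ by $e^{i\theta(1+\zeta^2)/2}$. This cancels a potential caused by diffraction of the sheet. Let $\chi_n$ be the Hermite functions, and define the normalized states

$$
\psi_{n,x_0}\propto\chi_n\!\left(\frac{x-x_0}{l_B}\right)e^{ix_0y/l_B^2}\cos\frac{\pi z}{L},\qquad \omega_n=\left(n+\tfrac12\right)\omega_B .
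\tag{5}
$$

**(ii) Frequency and loss.** *Let $\theta,\alpha\le1$, $\xi\ge4$ and $\psi(0)=\psi_{n,x_0}$. At every time $t=MT$,*

$$
\left|1-e^{i\omega_nt}\langle\psi_{n,x_0}|\psi(t)\rangle\right|
\le\omega_Bt\left[\frac{4\kappa_n}{\xi}+C_n\left(\frac{\theta+\alpha^2}{\xi}+\theta^2\right)\right]+C_nMe^{-d^2/8}.
\tag{6}
$$

*The constant $C_n$ depends only on $n$, and $\kappa_n\simeq n^2+2.631\,n+4.277$ is given exactly in Eq. (S13).*

For small $\theta$ and $\alpha$, and away from the edges, the survival probability is at least $1-\gamma_nt$, with

$$
\gamma_n=\frac{8\kappa_n}{\xi}\,\omega_B,\qquad \gamma_0<\frac{34.3}{\xi}\,\omega_B .
\tag{7}
$$

Over a lifetime, the last term of Eq. (6) matters only in an edge strip of width of order $l_B\sqrt{\ln(\xi/\theta)}$. Apart from that strip, the same bound holds for all

$$
N=\frac{L_xL_y}{2\pi l_B^2}=\frac{2L_xL_y}{\lambda L}
\tag{8}
$$

orbitals of a level in a length $L_y$. This number grows with the area at fixed $\xi$.

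For comparison, the effective equation of Ref. [11] can be solved exactly. The number of its lowest-level orbitals with loss rate below $\omega_B/Q$ obeys

$$
N\le1+\frac{\xi_y}{2\pi\sqrt{\xi_xQ}}
\tag{9}
$$

at any detuning, where $\xi_x$ and $\xi_y$ are the in-plane optical depths. For the $9\times8\ \mathrm{mm}^2$ sample of that work, $\xi_x=900$ and $\xi_y=800$. Equation (9) then allows at most five orbitals even at $Q=1$. The estimate $2.9\times10^4$ given there combines a wavelength-scale gradient with the millimetre-scale area and omits this loss.

A medium of the same density and area, with $L=9$ mm and $\lambda=500$ nm, has about $3\times10^4$ orbitals under our scheme. All of them have $\omega_B/\gamma_0\simeq26$ in the weak-drive limit. In the rotating scheme [10] at the same magnetic length, the orbital of angular momentum $j$ has, to leading order, a loss of at least $(j+1)(j+2)\omega_B/2\xi$.

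**Longitudinal confinement.** On resonance the coordinate $z$ is a spectator. A detuning gives the DSP a longitudinal mass, and the diffraction of the sheet then supplies a trap. We omit the phase imprint and set $\mu=8\Delta/(\xi\Gamma)$.

**(iii) Resolved subbands.** *Choose $\mu=\xi^{-4/7}$. Replace the cosine in Eq. (5) by $\chi_j(\zeta/(4\mu)^{1/4})$, cut off smoothly inside the slab, and replace $\omega_n$ by*

$$
\omega_{nj}=\omega_B\left[n+\tfrac34+\sqrt\mu\left(j+\tfrac12\right)+\mu\left(n^2+\tfrac52n+\tfrac{27}{16}\right)\right].
\tag{10}
$$

*Then Eq. (6) holds with right-hand side $C_{nj}\left[\omega_Bt\,(\xi^{-5/7}+\theta^2)+Me^{-d^2/8}\right]$.*

For small $\theta$, the subband spacing exceeds this width by a factor of order $\xi^{3/7}$. Each subband is then a separate two-dimensional Landau system.

**Optical-depth limit.** Let $\varrho=|\rho_{21}|^2+\sum_a|\rho_{31}^a|^2$ be the excitation density, initially normalized to one. The index $a$ runs over the probe beams.

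**(iv) Optimality.** *Allow arbitrary control fields, arbitrary real level shifts and any number of probe directions. Suppose that no probe light is injected, and that each probe crosses the uniform medium once, with optical depth at most $\xi$. Then*

$$
\int_0^t\!dt'\!\int\! d^3r\,|\partial_{t'}\varrho|\le\left(1+\frac\xi\pi\right)p_{\rm sp}(t),
\tag{11}
$$

*where $p_{\rm sp}\le1$ is the probability of spontaneous emission.*

Under Eq. (1), the density of $(\psi_{0,x_0}+\psi_{1,x_0})/\sqrt2$ changes by $2\sqrt{2/\pi}$ in the $L^1$ norm during every half cyclotron turn. By Eq. (11), no scheme can follow this motion with a small fixed error for more than $O(\xi)$ turns. By Eq. (6), ours does so for a number of turns proportional to $\xi$.

## Discussion

The scan decouples the degeneracy of a polariton Landau level from its lifetime. The area sets the degeneracy, and the optical depth sets the lifetime with the optimal scaling.

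To indicate the resources needed, take $\lambda=795$ nm, $\Gamma=2\pi\times5.75$ MHz, $L=9$ mm, $\xi=900$, $L_x=L_y=1$ mm, $T=0.1$ ms and $\theta=1/8$. Then $l_B=24\ \mu$m, the flux is about 280 quanta, and $\omega_B=2.5\times10^3\ \mathrm{s}^{-1}$. The drive has $\Omega_0\simeq0.8\,\Gamma$, $\alpha\simeq0.05$ and a level shift of $2\pi\times5.6$ MHz across the sample. We have not evaluated $C_n$, so the numerical value in Eq. (7) is established only in the weak-drive limit.

The scheme has two costs. First, at fixed $\theta$ and $\alpha$ the cyclotron frequency falls as $1/L_x$, as it does in Ref. [11], although it is independent of $L_y$. Second, the stored spin wave reaches the wavenumber $L_x/l_B^2$, a period of $3.6\ \mu$m in the example. The atoms must be immobile on that scale, which favours an optical lattice or a doped crystal.

Our results concern single polaritons. They supply a macroscopically degenerate level with uniform loss, as fractional quantum Hall states require. The interacting problem is not treated here.

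## Methods

All results are analytical. The slab is transversely unbounded, and orbitals are counted with $\psi$ periodic in $y$. The phase imprint is instantaneous. Equation (2) neglects ground-state dephasing and atomic motion, and assumes $|F|L_yL/c\ll1$. Like Ref. [11], it omits the higher spin gratings of a standing wave [19]. A variant of (ii) without a standing wave is given at the end of its proof.

## References

1. N. Goldman, G. Juzeliūnas, P. Öhberg and I. B. Spielman, Rep. Prog. Phys. **77**, 126401 (2014).
2. T. Ozawa *et al.*, Rev. Mod. Phys. **91**, 015006 (2019).
3. N. Schine *et al.*, Nature **534**, 671 (2016).
4. L. W. Clark *et al.*, Nature **582**, 41 (2020).
5. O. E. Sommer and N. R. Cooper, arXiv:2509.01481.
6. D. Burba, D. Borodinas and G. Juzeliūnas, arXiv:2606.00207.
7. M. Fleischhauer and M. D. Lukin, Phys. Rev. Lett. **84**, 5094 (2000).
8. M. Bajcsy, A. S. Zibrov and M. D. Lukin, Nature **426**, 638 (2003).
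9. F. E. Zimmer *et al.*, Phys. Rev. A **77**, 063823 (2008).
10. J. Otterbach *et al.*, Phys. Rev. Lett. **104**, 033903 (2010).
11. Y.-H. Kuan *et al.*, arXiv:2104.11031.
12. Y.-H. Kuan *et al.*, Phys. Rev. Research **5**, L042029 (2023).
13. H.-C. Shia *et al.*, arXiv:2507.00558.
14. D.-A. Chen *et al.*, arXiv:2603.18451.
15. A. S. Sørensen, E. Demler and M. D. Lukin, Phys. Rev. Lett. **94**, 086803 (2005).
16. C. E. Creffield, G. Pieplow, F. Sols and N. Goldman, New J. Phys. **18**, 093013 (2016).
17. T. Andrijauskas, I. B. Spielman and G. Juzeliūnas, New J. Phys. **20**, 055001 (2018).
18. G. Hétet *et al.*, Phys. Rev. Lett. **100**, 023601 (2008).
19. Y.-W. Lin *et al.*, Phys. Rev. Lett. **102**, 213601 (2009).
20. A. V. Gorshkov, A. André, M. D. Lukin and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).

## Supplemental information

We first reduce the OBE to a single guiding centre. Substitute

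$$
(\rho_{21},\ \rho_{31}^\pm,\ \Omega_p^\pm)=e^{i(x_0-x_c)y/l_B^2}\left(S,\ \frac{4\Omega_0}{\xi\Gamma}P_\pm,\ \Omega_0E_\pm\right).
$$

Since $F=\dot x_c/l_B^2$, the terms $Fy$ cancel and $x_0$ is conserved. From here on, $x$ stands for $(x-x_0)/l_B$. Put

$$
X=\frac{x_c-x_0}{l_B},\qquad s=\frac{Vt}{l_B},\qquad \epsilon=\frac4\xi,\qquad p=-i\partial_x,\qquad p_\zeta=-i\partial_\zeta .
$$

Then $dX/ds=\pm1$. With $g_\pm=g_\pm(x-X,\zeta)$, Eq. (2) becomes exactly

$$
\partial_sS=\tfrac{i\theta}{2}\textstyle\sum_\pm g_\pm^*P_\pm,
\tag{S1}
$$

$$
E_\pm+g_\pm S=\mu P_\pm-i\epsilon(1+\alpha\partial_s)P_\pm,
\tag{S2}
$$

$$
D_\pm E_\pm=P_\pm,\qquad D_\pm=\pm p_\zeta+\tfrac12(p^2+X^2),\qquad E_\pm(\zeta=\mp1)=0 .
\tag{S3}
$$

Norms and inner products refer to $L^2(\mathbb R\times[-1,1])$, with the first argument conjugated. For a pair of functions, $\|P\|^2=\|P_+\|^2+\|P_-\|^2$.

Equation (S3) gives

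$$
E_+(\zeta)=i\int_{-1}^{\zeta}e^{-i(\zeta-\zeta')(p^2+X^2)/2}\,P_+(\zeta')\,d\zeta',
\tag{S4}
$$

and the mirror formula for $E_-$. The evolution of $(S,P)$ thus has a bounded generator and is well posed.

By (S4), $2\,\mathrm{Im}\langle P_\pm,E_\pm\rangle=\int|E_\pm(\zeta=\pm1)|^2dx\ge0$. By (S1), $\partial_s\|S\|^2=\theta\sum_\pm\mathrm{Im}\langle P_\pm,g_\pm S\rangle$. Inserting (S2) yields the loss balance familiar from photon storage [20]:

$$
\partial_s\mathcal N\le-\theta\epsilon\|P\|^2,\qquad \mathcal N=\|S\|^2+\beta^2\|P\|^2,\qquad \beta^2=\tfrac12\theta\epsilon\alpha .
\tag{S5}
$$

The evolution is therefore a contraction in the norm $\sqrt{\mathcal N}$.

### Exact degeneracy

Equations (S1)–(S3) contain $x_0$ only through the end points of the sweep. To prove (i), it suffices to show that a sweep from $X_1$ to $X_2$ has a limit as $X_1\to-\infty$ and $X_2\to\infty$. The return sweep is treated in the same way.

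Let $S_0$ have compact support in $x$. The constant pair $(S_0,0)$ solves the equations up to a source of norm proportional to $\|gS_0\|$, which is integrable in $X$. By Duhamel's formula and contractivity, the solution converges as $X_1\to-\infty$, uniformly at all later times. Density and contractivity extend this to every $S_0$.

At the other end, use $\int|g_\pm|^2dX=1$. Equation (S1) and the Cauchy–Schwarz inequality give

$$
\|S(X')-S(X)\|^2\le\frac{\theta^2}{2}\int_X^{X'}\|P\|^2\,dX'' .
$$

By (S5), $\|P\|^2$ is integrable, so $S$ converges. Since $\mathcal N$ is monotone, $\|P\|$ also converges, and its limit must be zero.

Each sweep thus tends strongly to a contraction $(S_0,0)\mapsto(S_\infty,0)$ that is independent of $x_0$. The imprint is unitary and independent of $x_0$. Products of strongly convergent contractions converge strongly, which proves (i).

### Error estimate

Let $\Phi(s)$ be a trial function for one period. We require that it is smooth on each sweep, decays rapidly in $x$, and receives the same imprint as $S$. Define

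$$
\phi_\pm=(1+\mu D_\pm)g_\pm\Phi,\qquad Y_\pm=D_\pm\phi_\pm,\qquad
h=\tfrac12\textstyle\sum_\pm g_\pm^*D_\pm(1+\mu D_\pm)g_\pm ,
$$

and the residuals

$$
r=\partial_s\Phi+i\theta h\Phi,\qquad R_\pm=\mu^2D_\pm^2g_\pm\Phi+i\epsilon(1-\alpha\partial_s)Y_\pm .
\tag{S6}
$$

Assume that $\phi_\pm$ vanishes at both faces of the slab, and that $S(0)=\Phi(0)=b$ with $\|b\|=1$. For a real phase $\vartheta$, set

$$
G=\frac\theta\epsilon\int\|R\|^2ds,\qquad
W=\int\|r\|\,ds+\|\Phi_{\rm end}-e^{-i\vartheta}b\|+\beta\sum_{\rm ends}\|Y\| .
$$

The integrals cover one period, and the sum covers both ends of each sweep. We claim that after $M$ periods

$$
a:=\left|1-e^{iM\vartheta}\langle b,S\rangle\right|\le M\left(\tfrac12G+2W\right).
\tag{S7}
$$

Integration by parts in (S3) gives $\langle\phi_\pm,P_\pm\rangle=\langle Y_\pm,E_\pm\rangle$. Insert $E_\pm$ from (S2) and use $\phi_\pm-\mu Y_\pm=(1-\mu^2D_\pm^2)g_\pm\Phi$. The result is

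$$
\langle g_\pm\Phi,P_\pm\rangle=-\langle g_\pm^*Y_\pm,S\rangle+\langle R_\pm,P_\pm\rangle-i\epsilon\alpha\,\partial_s\langle Y_\pm,P_\pm\rangle .
$$

Together with (S1), this gives the exact identity

$$
\partial_s\Big[\langle\Phi,S\rangle-\beta^2\sum_\pm\langle Y_\pm,P_\pm\rangle\Big]=\langle r,S\rangle+\frac{i\theta}{2}\sum_\pm\langle R_\pm,P_\pm\rangle .
\tag{S8}
$$

Integrate (S8) over $M$ periods, using the trial function $e^{-il\vartheta}\Phi$ in period $l=0,\dots,M-1$. By (S5), $\|S\|\le1$, $\beta\|P\|\le1$, and

$$
\theta\epsilon\int\|P\|^2ds\le1-\mathcal N\le1-|\langle b,S\rangle|^2\le2a .
$$

The Cauchy–Schwarz inequality now gives

$$
a\le MW+\sqrt{MGa/2}\le MW+\tfrac14MG+\tfrac12a ,
$$

which is (S7).

### Averaged Hamiltonian

We next compute $\bar h=\int_{\mathbb R}h\,dX$. Change variables from $(x,X)$ to $(x,u)$, where $u=x-X$, and let $p_u=-i\partial_u$. Then $p$ becomes $p+p_u$, and $g_\pm=e^{\mp i\zeta p_u^2/2}\chi_0(u)$. Conjugation by this unitary turns $D_\pm$ into $\pm p_\zeta+K(\pm\zeta)$, where

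$$
K(\zeta)=\tfrac12p^2+p\,p_u+\tfrac12(x-u-\zeta p_u)^2 .
$$

In the basis $|n,l\rangle=\chi_n(x)\chi_l(u)$, ladder operators give

$$
\begin{aligned}
K(\zeta)|n,0\rangle={}&\left(n+\tfrac34+\tfrac{\zeta^2}{4}\right)|n,0\rangle-\left(1+\tfrac{i\zeta}{2}\right)\sqrt{n+1}\,|n+1,1\rangle\\
&-\tfrac{i\zeta}{2}\sqrt n\,|n-1,1\rangle+\tfrac{(1+i\zeta)^2}{\sqrt8}\,|n,2\rangle .
\end{aligned}
\tag{S9}
$$

Integration over $X$ is the expectation value in $\chi_0(u)$. The expectation of $K(\zeta)$ is even in $\zeta$, so the terms linear in $p_\zeta$ cancel between the two beams. Hence

$$
\bar h=\tfrac12(p^2+x^2)+\tfrac14(1+\zeta^2)+\mu\left[p_\zeta^2+\mathcal K(\zeta)\right].
\tag{S10}
$$

The square bracket equals $\frac12\sum_\pm\int g_\pm^*D_\pm^2g_\pm\,dX$. The operator $\mathcal K(\zeta)$ is the expectation of $\frac12[K(\zeta)^2+K(-\zeta)^2]$ in $\chi_0(u)$, and it is an even polynomial in $\zeta$. By (S9), $\mathcal K(0)$ is diagonal in $n$, and

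$$
\langle n|\mathcal K(\zeta)|n\rangle=n^2+\tfrac52n+\tfrac{27}{16}+\left(n+\tfrac78\right)\zeta^2+\tfrac3{16}\zeta^4 .
\tag{S11}
$$

### Landau levels

To prove (ii), take $\mu=0$ and $b=\chi_n(x)\cos(\pi\zeta/2)$. We have $g_-=g_+^*$, and each $g_\pm$ solves its paraxial equation. Therefore

$$
h=\tfrac12\left(p\,w\,p+wX^2\right),\qquad w=|g_\pm|^2 .
$$

On each sweep, starting from its initial value $\Phi_{\rm in}$, choose

$$
\Phi(s)=\Big[1-i\theta\int^s\!ds_1\,h(s_1)-\theta^2\int^s\!ds_1\!\int^{s_1}\!ds_2\,h(s_1)h(s_2)\Big]\Phi_{\rm in}.
\tag{S12}
$$

The operator $h$ contains no $\zeta$ derivative, so $\Phi$ and $\phi_\pm$ vanish at the faces as required.

*Uniform bounds.* Every coefficient of $h$, and every derivative of one, is bounded by $e^{-(x-X)^2/2}$ times a polynomial in $|x|$ and $|X|$. Its integral over any interval of $X$ is bounded by a polynomial in $|x|$. Thus $\Phi$ and its derivatives are bounded by polynomials times $e^{-x^2/2}$, uniformly in $s$, $x_0$ and $L_x$.

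Moreover, $|g_\pm|\le e^{-(x-X)^2/4}$ and $(x-X)^2/4+x^2/2\ge X^2/6$. The residual of (S12) is $r=-i\theta^3h\iint hh\,\Phi_{\rm in}$. It follows that

$$
\|Y\|+\|\partial_sY\|+\theta^{-3}\|r\|\le C_ne^{-X^2/8}.
$$

On these functions, the integral of $h$ over a sweep likewise equals $\bar h$ up to $O(e^{-d^2/8})$.

*The term $W$.* The two sweeps traverse the same operators in opposite order. Their ordered double integrals therefore add up to $(\int h\,dX)^2$. Expanding the imprint to second order as well, we find

$$
\Phi_{\rm end}=\left(1-i\theta H-\tfrac12\theta^2H^2\right)b+O(\theta^3+e^{-d^2/8}),\qquad H=2\bar h-\tfrac12(1+\zeta^2)=p^2+x^2 .
$$

Since $Hb=(2n+1)b$, the choice $\vartheta=(2n+1)\theta=\omega_nT$ gives $W\le C_n(\theta^3+e^{-d^2/8})$.

*The term $G$.* Here

$$
\|R\|^2=\epsilon^2\left(\|Y\|^2-\alpha\,\partial_s\|Y\|^2+\alpha^2\|\partial_sY\|^2\right).
$$

The middle term contributes only at the turning points, and $Y_\pm=D_\pm g_\pm b+O(\theta e^{-X^2/8})$. Summing over two beams and two sweeps gives

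$$
G\le4\theta\epsilon\left[\kappa_n+C_n\left(\theta+\alpha^2+e^{-d^2/8}\right)\right],\qquad \kappa_n=\langle b,(p_\zeta^2+\mathcal K)b\rangle .
$$

By (S11) and the moments of $\cos^2(\pi\zeta/2)$,

$$
\kappa_n=\frac{\pi^2}{4}+n^2+\frac52n+\frac{27}{16}+\left(n+\frac78\right)\left(\frac13-\frac2{\pi^2}\right)+\frac3{16}\left(\frac15-\frac4{\pi^2}+\frac{24}{\pi^4}\right).
\tag{S13}
$$

Inserting $G$ and $W$ into (S7), with $2M\theta=\omega_Bt$ and $\epsilon=4/\xi$, proves Eq. (6). We also have $\|S-e^{-iM\vartheta}b\|^2\le2a$, so finite superpositions of levels follow Eq. (1) by linearity.

*Variant without a standing wave.* Light only one beam per sweep, in the order $+,-,-,+$, and imprint the phase after the second sweep. This sequence is again symmetric under reversal, and it has the same $H$. The period doubles, which halves $\omega_B$. A single-beam $h$ contains $p_\zeta$, so we replace the cosine by a real, normalized, smooth $f$ supported inside the slab. The proof then applies with constants depending on $f$, and with $\kappa_n$ replaced by $\|f'\|^2+\int f^2\langle n|\mathcal K|n\rangle\,d\zeta$. This can be made arbitrarily close to (S13).

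### Longitudinal confinement

To prove (iii), let

$$
b\propto\chi_n(x)\,\chi_j\big(\zeta/(4\mu)^{1/4}\big)\,c(\zeta),
$$

where $c$ is a fixed smooth function, supported inside $(-1,1)$ and equal to one near zero. The middle factor is an eigenfunction of $\mu p_\zeta^2+\zeta^2/4$ with eigenvalue $\sqrt\mu\,(j+\frac12)$. The cutoff produces errors smaller than any power of $\mu$. Since $\mathcal K(\zeta)-\mathcal K(0)$ contains a factor $\zeta^2$, Eqs. (S10) and (S11) give

$$
(\bar h-\omega_{nj}/\omega_B)\,b=O(\mu^{3/2}).
$$

Use (S12) again, now with the full $h$. All trial functions are supported inside the slab. Each $\zeta$ derivative costs a factor $O(\mu^{-1/4})$. The operator $h$ has at most two such derivatives, and only in terms multiplied by $\mu$. The norm estimates for $r$ and $\Phi_{\rm end}$ are therefore uniform in $\mu$, with $H=2\bar h$. In addition,

$$
\|Y\|+\|\partial_sY\|\le C\mu^{-1/4}e^{-X^2/8},\qquad \|\mu^2D_\pm^2g_\pm\Phi\|\le C\mu^{3/2}e^{-X^2/8}.
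$$

For $\mu=\xi^{-4/7}$ the product $\beta\mu^{-1/4}$ is bounded. With $\vartheta=\omega_{nj}T$ we obtain

$$
G\le C\theta\left(\epsilon\mu^{-1/2}+\mu^3/\epsilon\right),\qquad W\le C\left(\theta\mu^{3/2}+\theta^3+e^{-d^2/8}\right).
$$

Both terms in $G/\theta$ are $O(\xi^{-5/7})$, and $\mu^{3/2}=\xi^{-6/7}$ is smaller. Equation (S7) now gives (iii).

### Optical-depth limit

We return to physical units. The control fields and the real level shifts cancel pointwise in the density balance:

$$
\partial_t\varrho=-\sum_a\left[\Gamma|\rho_{31}^a|^2+\mathrm{Im}\left(\rho_{31}^{a*}\,\Omega_p^a\right)\right].
$$

As in (S4), $\Omega_p^a$ is $i\eta$ times the integral of $\rho_{31}^a$ along the beam, up to unitary diffraction factors. The integration operator on an interval of length $L_a$ has norm $2L_a/\pi$. Since $2\eta L_a\le\xi\Gamma$, we get $\|\Omega_p^a\|\le(\xi\Gamma/\pi)\|\rho_{31}^a\|$. Hence

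$$
\int|\partial_t\varrho|\,d^3r\le\left(1+\frac\xi\pi\right)\Gamma\sum_a\|\rho_{31}^a\|^2=\left(1+\frac\xi\pi\right)\frac{dp_{\rm sp}}{dt}.
$$

Integrating over time proves (iv).

### Loss in the earlier schemes

*Intensity imbalance.* Equation (1) of Ref. [11] is a Landau Hamiltonian plus the term $i\sigma\hbar^2\nabla^2/2m$, where $\sigma=\Gamma/2\Delta_p$ and $\Delta_p$ is the probe detuning. At wavenumber $q$ along $y$ it is an oscillator of complex mass, with eigenvalues

$$
\omega/\omega_B=\sqrt{1-i\sigma}\,\left(n+\tfrac12\right)-\tfrac i2\sigma q^2l_B^2 .
$$

In that scheme $l_B^2=8\Delta_pL_x^2/(\xi_x\Gamma)$. The population loss rate is therefore at least $4q^2L_x^2\omega_B/\xi_x$. Counting $q\in(2\pi/L_y)\mathbb Z$ and using $L_y/L_x=\xi_y/\xi_x$ gives Eq. (9).

*Rotation.* In Ref. [10] the two control beams are uniform, with Rabi frequency $\Omega$ in our convention, and $\omega_B=\Omega^2/(\eta kl_B^2)$. To leading order we may insert the ideal, normalized lowest-level orbital $\psi_j$ into the equation for $\rho_{21}$. The optical coherences must then supply its kinetic term:

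$$
\frac{\Omega}{2}\left\|\rho_{31}^++\rho_{31}^-\right\|=\frac{\hbar}{2m}\left\|\nabla_\perp^2\psi_j\right\|=\frac{\omega_B}{4}\sqrt{(j+1)(j+2)} .
$$

The spontaneous emission rate is thus

$$
\Gamma\sum_\pm\|\rho_{31}^\pm\|^2\ge\frac{\Gamma\,(j+1)(j+2)}{8\eta kl_B^2}\,\omega_B .
$$

For $kl_B^2=L/2$ this equals $(j+1)(j+2)\omega_B/2\xi$. The loss is of fourth order in the transverse wavenumber and is not retained in the effective equation of Ref. [10].
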